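# Coloring along small edge cuts by extracting one constant term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Nederlof showed that, for every $q$, the $q$-colorability of a graph with a given layout of cutwidth $k$ can be decided in randomized time $O^*(2^k)$ and in deterministic time $O^*(2^{\omega k})$. They also gave a randomized $O^*((\lfloor\Delta/2\rfloor+1)^p)$ algorithm for maximum degree $\Delta$ and pathwidth $p$. We give one short, elementary proof of all three results. The algorithm multiplies Laurent polynomials, one for each vertex and one for each edge, and tests whether the constant term is zero. The same proof improves the deterministic bound to $O^*(3^k)$.

## 1. Known results and what is new

Let $G=(V,E)$ be a simple graph with $V=[n]=\{1,\dots,n\}$, degrees $d(v)$ and maximum degree $\Delta$. The problem $q$-Coloring asks whether $G$ has a proper coloring with colors from $[q]$. The number $q$ is part of the input, and $O^*$ hides a fixed polynomial in the input size.

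A *layout* is an ordering of $V$. Its *cutwidth* is the largest number of edges between a prefix of the ordering and the remaining vertices.

A *path decomposition* is a sequence of bags $B_1,\dots,B_\ell\subseteq V$ such that the bags containing any given vertex form a nonempty interval, and every edge has both ends in some bag. Its *width* is $\max_i|B_i|-1$. We assume that each edge is *introduced* in exactly one bag containing its ends, and that each bag introduces at most one edge. This holds for the nice path decompositions of [7], and it can always be arranged by repeating bags. Let $d_i(v)$ be the number of edges at $v$ introduced in $B_1,\dots,B_i$, and put

$$T=\max_i\ \prod_{v\in B_i}\bigl(\min\{d_i(v),\,d(v)-d_i(v)\}+1\bigr).$$

**Theorem.** *$q$-Coloring can be solved*

1. *in randomized time $O^*(2^k)$, given a layout of cutwidth $k$;*
2. *in deterministic time $O^*(3^k)$, given a layout of cutwidth $k$;*
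3. *in randomized time $O^*(T)$, and hence $O^*((\lfloor\Delta/2\rfloor+1)^p)$, given a path decomposition of width $p$.*

*The randomized algorithms have no false positives, and they give a false negative with probability at most $2^{-n}$.*

**Previous work.** Parts 1 and 3 are due to Jansen and Nederlof [7, Theorems 2 and 3]. The bound $O^*(T)$ is their main technical result. Björklund [2] had earlier obtained the bound in terms of $\Delta$ and $p$ for graphs with few proper colorings.

In place of part 2, Jansen and Nederlof proved the bound $O^*(2^{\omega k})$, where $\omega$ is the matrix multiplication exponent [7, Theorem 1]. They also showed that the base $2$ in part 1 is optimal under the Strong Exponential Time Hypothesis, as is the base $\lfloor\Delta/2\rfloor+1$ for odd $\Delta\ge5$. Those lower bounds are separate theorems and are not treated here.

Later papers study the counting problem [6], extend the rank method of [7] to graph homomorphisms [5], and use part 3 as a subroutine [9]. I know of no earlier proof simpler than those in [7], and of no earlier improvement to the deterministic bound.

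**What is new.**

- *The proof.* We write the colorability test as the constant term of a product in which vertices, as well as edges, are factors (Lemma 2). The two separate algorithms of [7] become a single loop with one kind of step. The proof uses no outside results.
- *The bound in part 2.* Since $\omega\ge2$, we have $2^{\omega}\ge4>3$. So part 2 strengthens [7, Theorem 1], whatever the value of $\omega$.

Section 2 is the complete proof. Section 3 compares it with the original and credits the ingredients.

## 2. The proof

We may assume $q\le n$, since otherwise the answer is yes. Let $N=n2^n$. Fix $s\in\{1,2\}$ and a weight $w_v(a)\in[N]$ for each vertex $v$ and color $a\in[q]$. Define

$$F(x_1,\dots,x_n)=\prod_{uv\in E,\ u<v}(x_u-x_v)^s,\qquad Z=\sum_{c\in[q]^n}F(c)\prod_{v\in V}w_v(c_v).$$

### The number $Z$ detects colorability

**Lemma 1.** *If $G$ is not $q$-colorable, then $Z=0$. If $G$ is $q$-colorable, then:*

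*(a) for $s=2$ and all weights equal to $1$, we have $Z>0$;*

*(b) for $s=1$ and independent uniform weights in $[N]$, we have $\Pr[Z=0]\le2^{-n}$.*

*Proof.* We have $F(c)\ne0$ exactly when $c$ is a proper coloring. This gives the first claim. It also gives (a), because there $Z$ is a sum of squares.

For (b), fix a proper coloring $\gamma$. For $0\le i\le n$ let

$$Z_i=\sum_{c_1,\dots,c_i\in[q]}F(c_1,\dots,c_i,\gamma_{i+1},\dots,\gamma_n)\,w_1(c_1)\cdots w_i(c_i).$$

Then $Z_0=F(\gamma)\neq0$ and $Z_n=Z$. Moreover $Z_i=w_i(\gamma_i)Z_{i-1}+R_i$, where neither $Z_{i-1}$ nor $R_i$ depends on $w_i(\gamma_i)$. Hence $\Pr[Z_{i-1}\ne0\text{ and }Z_i=0]\le1/N$. Summing over $i$ gives $\Pr[Z=0]\le n/N=2^{-n}$. ∎

### The number $Z$ is a constant term

Give each edge $uv$ with $u<v$, and each vertex $v$, a *factor*:

$$g_{uv}=(x_u-x_v)^s,\qquad g_v=\sum_{a\in[q]}w_v(a)\sum_{j=0}^{s\,d(v)}\Bigl(\frac{a}{x_v}\Bigr)^{j}.$$

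**Lemma 2.** *$Z$ is the constant term of $\prod_{e\in E}g_e\cdot\prod_{v\in V}g_v$.*

*Proof.* Let $M=\prod_v x_v^{j_v}$ be a monomial with $0\le j_v\le s\,d(v)$ for all $v$. The factor $g_v$ involves only the variable $x_v$, and its coefficient of $x_v^{-j_v}$ is $\sum_a w_v(a)a^{j_v}$. So the constant term of $M\prod_v g_v$ is

$$\prod_{v\in V}\ \sum_{a\in[q]}w_v(a)\,a^{j_v}=\sum_{c\in[q]^n}M(c)\prod_{v\in V}w_v(c_v).$$

The polynomial $F=\prod_e g_e$ is a linear combination of such monomials, so the lemma follows by linearity. ∎

### Computing the constant term

List the vertices and edges together, in any order, as $z_1,\dots,z_m$. At time $t$, call $z_1,\dots,z_t$ the *left side* and $z_{t+1},\dots,z_m$ the *right side*. Let

$$h_t(v)=\text{the number of edges at $v$ that lie on the side not containing $v$},$$

and put

$$W=\max_{t}\ \prod_{v\in V}\bigl(s\,h_t(v)+1\bigr).$$

**Lemma 3.** *Given the list, $Z$ can be computed in time $O^*(W)$.*

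*Proof.* Call a term $\lambda\prod_v x_v^{j_v}$ *$t$-admissible* if

$$0\le j_v\le s\,h_t(v)\ \text{ for every $v$ on the right},\qquad -s\,h_t(v)\le j_v\le0\ \text{ for every $v$ on the left}.$$

The algorithm is as follows.

> Set $P=1$. For $t=1,\dots,m$, multiply $P$ by $g_{z_t}$ and delete all terms that are not $t$-admissible. Output $P$.

*Correctness.* Expand $g_{z_1}\cdots g_{z_m}$ by choosing one term from each factor. A choice contributes its product to the output exactly when, for every $t$, the product of its first $t$ terms is $t$-admissible. Since $h_m(v)=0$ for all $v$, only choices with a constant product can contribute.

Conversely, take a choice with a constant product, a time $t$ and a vertex $v$. On the side not containing $v$, the variable $x_v$ occurs only in $h_t(v)$ edge factors. Its total exponent on that side therefore lies in $[0,s\,h_t(v)]$. As the whole product is constant, its total exponent on the other side lies in $[-s\,h_t(v),0]$. Thus the product of the first $t$ terms is $t$-admissible.

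So the output is the constant term of the full product, which is $Z$ by Lemma 2.

*Running time.* There are $m\le n^2$ steps. After each step $P$ has at most $W$ monomials, and each factor has $O(n)$ monomials. A step therefore forms $O(nW)$ terms. We collect like terms by sorting, which costs a further polynomial factor because $\log W=O(n\log n)$.

To bound the integers involved, let $\|g\|$ be the sum of the absolute values of the coefficients of $g$. Each factor has $\|g\|\le 2^{\mathrm{poly}(n)}$. This norm is submultiplicative and does not grow when terms are deleted. Hence all integers have polynomially many bits. ∎

### Proof of the Theorem

Use the setting of Lemma 1(a) for part 2, and that of Lemma 1(b) for parts 1 and 3. Compute $Z$ by Lemma 3, and answer yes exactly when $Z\ne0$. Lemma 1 gives correctness and the error bound. It remains to choose the list.

*Parts 1 and 2.* List the vertices in layout order, and put each edge anywhere between its two ends. At any time $t$, the vertices on the left form a prefix of the layout. An edge with both ends on one side lies on that side too, so it is counted in no $h_t(v)$. An edge with ends on opposite sides is counted in exactly one. Hence $\sum_v h_t(v)\le k$. Since $sh+1\le(s+1)^h$ for integers $h\ge0$, we get

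$$W\le(s+1)^k.$$

This is $2^k$ in part 1 and $3^k$ in part 2.

*Part 3.* List the isolated vertices first, followed by the edges in the order in which they are introduced. Insert every other vertex $v$ after its *median edge*, that is, its $\lceil d(v)/2\rceil$-th edge, and before the next edge of the list.

Fix a time $t$. If no edge is on the left, then all $h_t(v)$ are $0$. Otherwise let $e$ be the last edge on the left, introduced in $B_i$, say. A vertex $v$ then has $\alpha=d_i(v)$ edges on the left and $\beta=d(v)-d_i(v)$ edges on the right.

- If $v$ is on the left, then $\alpha\ge\lceil d(v)/2\rceil$, so $h_t(v)=\beta=\min\{\alpha,\beta\}$.
- If $v$ and its median edge are both on the right, then $\alpha<\lceil d(v)/2\rceil$, so $h_t(v)=\alpha=\min\{\alpha,\beta\}$.
- Otherwise $v$ is on the right and its median edge is $e$. Then $h_t(v)=\lceil d(v)/2\rceil\le\min\{\alpha,\beta\}+1$.

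The last case applies to at most the two ends of $e$, and for each of them $h_t(v)+1\le2(\min\{\alpha,\beta\}+1)$. If $v\notin B_i$, then the bags containing $v$ all precede $B_i$ or all follow it, so $\min\{\alpha,\beta\}=0$. As $s=1$, we conclude that

$$W\le4T\le4(\lfloor\Delta/2\rfloor+1)^{p+1}\le4n\,(\lfloor\Delta/2\rfloor+1)^{p}.\qquad∎$$

## 3. Comparison and credit

**The deterministic algorithm.** The proof in [7] factorizes a matrix associated with each cut and defines representative sets of partial colorings. It computes these sets as row bases, using fast matrix multiplication through a lemma of [3]. It then shows that representation is preserved by each step of a dynamic program. Here all of this is replaced by setting $s=2$: a sum of squares has no cancellation.

**The randomized algorithms.** The proof in [7] applies the Isolation Lemma and builds a second, different dynamic program. Its entries are signed sums over colorings and orientations, indexed by a total weight, a vector of out-degrees and a vector of exponents. A vertex is stored through polynomial coefficients until half of its edges have been introduced, and through partial evaluations afterwards. The recurrence is verified for four types of bag. The case of an edge bag splits further, and its hardest subcase converts a vertex from one representation to the other.

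Lemma 2 removes the need for these tables and their recurrence. The two representations become the positive and negative powers of one variable, and the conversion between them becomes multiplication by $g_v$. Since the factors commute, one correctness argument covers every order of the vertices and edges. The layout or path decomposition enters only when we count monomials.

**Borrowed ideas.**

- The use of the graph polynomial for coloring is classical; see Alon and Tarsi [1].
- Testing a randomly weighted sum of its values appears in [2] and [7]. The proof of Lemma 1(b) is the multilinear case of the Schwartz–Zippel argument [8, 10].
- Power sums over the colors, and treating a vertex differently after half of its edges, come from [7].
- Björklund [2] discards states that the remaining edges cannot complete, and Dvořák [4] computes coefficients of the graph polynomial by truncated multiplication. Lemma 3 applies the same principle to a product that includes the vertex factors.
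- A sum of squared absolute values of a graph polynomial occurs in Björklund's analysis of his success probability [2]. Here such a sum is what the deterministic algorithm computes.

Whether time $O^*(2^k)$ can be achieved deterministically is not settled by this paper.
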